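# A one-identity proof that compactons are the ground states of degenerate KdV and NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germain, Harrop-Griffiths and Marzuola proved that for $2<p<8$ the Hamiltonian $\frac12\int|uu'|^2-\frac1p\int|u|^p$ is minimized at fixed mass by a compacton. We deduce this from one identity, which writes the energy of a nonnegative function as the energy of the compacton of the same mass plus two nonnegative terms. Existence, uniqueness and the minimum value follow together. The only inequalities used are those of Bernoulli and Cauchy–Schwarz. The identity also gives a stability estimate with the optimal exponent.

## 1. The theorem

Let $2<p<8$ and
$$
H(u)=\frac12\int_{\mathbb R}|uu'|^2\,dx-\frac1p\int_{\mathbb R}|u|^p\,dx,\qquad M(u)=\int_{\mathbb R}|u|^2\,dx .
$$
The energy space $X$ consists of the continuous functions $u:\mathbb R\to\mathbb C$ with $u^2\in H^1\cap L^1$, and $uu'$ means $\frac12(u^2)'$. Such functions tend to $0$ at $\pm\infty$. For real $u$ this is the class used in [GHM]. Continuity only excludes arbitrary changes of sign, which $H$ and $M$ cannot detect.

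For $c>0$, the compacton $\Phi_{0,c}$ is the even function that is positive exactly on an interval $(-L,L)$, is strictly decreasing on $(0,L)$, and satisfies
$$
-\frac c2\Phi^2+\frac12(\Phi\Phi')^2+\frac1p\Phi^p=0. \tag{1}
$$
We construct it in Section 3. The compactons $\Phi_{B,c}$ of [GHM] have a constant $B\ge0$ on the right of (1).

**Theorem 1.** *Let $2<p<8$ and $m>0$. There is exactly one $c>0$ for which $\Phi=\Phi_{0,c}$ has mass $m$. Every $u\in X$ with $M(u)=m$ satisfies*
$$
H(u)\ \ge\ H(\Phi)=-\frac{8-p}{6p}\int\Phi^p .
$$
*Equality holds if and only if $u=\omega\,\Phi(\cdot-a)$ with $a\in\mathbb R$ and $|\omega|=1$. For $p=4$ we have $c=m/(\sqrt2\,\pi)$, and the minimum is $-m^2/(4\sqrt2\,\pi)$.*

This contains the main variational theorem of [GHM], which is Theorem 1.2 there, restated as the "Ground state" theorem in §2.5. It also shows that $B=0$ for every $p\in(2,8)$, which [GHM] proves only for $p=4$.

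## 2. Earlier proofs and what is new

**Compactness proofs.** The proof in [GHM] uses the Gagliardo–Nirenberg inequality, a profile decomposition, strict subadditivity, the Euler–Lagrange equation and a classification of its solutions. For $p=4$ it then minimizes over the family $\Phi_{B,c}$. Hakkaev, Ramadan and Stefanov [HRS] use rearrangement and compactness to characterize $\Phi_{0,c}$ for all $p>2$ through a related constrained problem. The case $p=4$ is equivalent to the one-dimensional case of the sharp Nash inequality of Carlen and Loss [CL].

**Sz.-Nagy's proof.** The simplest earlier proof I know is that of Sz.-Nagy [N], whose relevance was pointed out to the authors of [GHM] by R. Frank. It also gives $B=0$, so the statement of Theorem 1 is not new.

Here is his method, as I recall it, in the present notation. Put $\rho=|u|^2$, $N=\max\rho$ and $W(t)=N^{p/2-1}t-t^{p/2}$. Then
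$$
2\int_0^N\sqrt{W}\,dt\le\int|\rho'|\sqrt{W(\rho)}\,dx\le\|\rho'\|_2\Big(N^{p/2-1}m-\int\rho^{p/2}\Big)^{1/2}.
$$
Four further steps lead from this estimate to Theorem 1.

1. Optimize over the unknown height $N$ to obtain a sharp Gagliardo–Nirenberg inequality.
2. Insert that inequality in $H$ and optimize over $\|\rho'\|_2$.
3. Check that the compacton attains the optimized bound, by Beta integrals or an equivalent identity.
4. In the case of equality, deduce that $\rho$ is unimodal and solves $|\rho'|=\lambda\sqrt{W(\rho)}$. This equation is not Lipschitz and has solutions with a flat top, which must be excluded.

The two optimizations can be merged into one, but the last two steps remain.

**The present proof.** We compare $u$ directly with the compacton of the same mass, through the map $T$ that matches their cumulative masses. Differentiating one explicit function gives the identity (4) below, and none of the four steps is needed.

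- There is no parameter to optimize and no sharp constant to compute.
- The compacton attains the bound because both remainders vanish when $T(x)=x$.
- Equality forces $T'=1$, which says directly that $u$ is a translate of $\Phi$. We never prove that a minimizer is monotone or symmetric, and never derive its Euler–Lagrange equation.

The cost is one change of variable and a two-line boundary estimate. Sz.-Nagy's method covers many other exponents, and the simplification claimed here concerns Theorem 1.

Because the remainder is exact, we also obtain a quantitative stability estimate (Theorem 2). I have not found the identity or this estimate in the literature.

**Credit for the ingredients.** Benguria and Loss [BL] used cumulative mass as a coordinate to reduce one-dimensional Gagliardo–Nirenberg inequalities to Sobolev inequalities on an interval. Transport proofs of other Gagliardo–Nirenberg inequalities appear in [CNV] and [DELL]. Our completion of the square is Picone's identity in the mass coordinate. Its use for sublinear problems goes back to Brezis and Oswald [BO]; see also [BF]. No result from these papers is assumed below.

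## 3. Proof of Theorem 1

Put
$$
\alpha=\frac{p-2}{6},\qquad b(t)=\alpha t+1-\alpha-t^\alpha\quad(t\ge0).
$$
The hypothesis $2<p<8$ says exactly that $0<\alpha<1$. By Bernoulli's inequality, $b(t)\ge0$, with equality only at $t=1$.

### The compacton

Given $c>0$, let $h=(pc/2)^{1/(p-2)}$ and solve
$$
\Phi''=-\frac{6\alpha}{p}\,\Phi^{p-3},\qquad \Phi(0)=h,\quad\Phi'(0)=0, \tag{2}
$$
for as long as $\Phi>0$. The solution is even and strictly concave, and it satisfies $\Phi'^2+\frac2p\Phi^{p-2}=c$, which is (1). It therefore reaches $0$ at two finite points $\pm L$. Extended by zero, it is Lipschitz and belongs to $X$. This is $\Phi_{0,c}$.

If $\Psi$ is the solution of height $1$, then $\Phi(x)=h\Psi(h^{(p-4)/2}x)$, so $M(\Phi)=h^{(8-p)/2}M(\Psi)$. Hence exactly one $c$ gives $M(\Phi)=m$. We fix this $\Phi$.

### The identity

Let $u\in X$ be nonnegative with $M(u)=m$, and put $s(x)=\int_{-\infty}^xu^2$. The set $J=\{0<s<m\}$ is an open interval, possibly unbounded, and $u=0$ outside it. Define $T:J\to(-L,L)$ by
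$$
\int_{-L}^{T(x)}\Phi^2=s(x).
$$
Since $\Phi>0$ on $(-L,L)$, the map $T$ is $C^1$, nondecreasing and onto. Write
$$
\theta=T',\qquad\varphi=\Phi\circ T,\qquad\psi=\Phi'\circ T,\qquad\text{so that}\qquad u^2=\theta\varphi^2. \tag{3}
$$
We never divide by $u$ or $\theta$, so $u$ may have zeros in $J$.

**Lemma.** *With this notation,*
$$
\boxed{\;H(u)=-\frac{1-\alpha}{p}\int\Phi^p+\frac12\int_J\big(uu'-\theta^2\varphi\psi\big)^2dx+\frac1p\int_J\varphi^p\,\theta\,b(\theta^3)\,dx.\;} \tag{4}
$$

*Proof.* The function
$$
G=\frac{u^6\psi}{6\varphi^3}
$$
is locally absolutely continuous on $J$. We have $(u^6)'=6u^4\cdot uu'$ and $\varphi'=\theta\psi$, and (2) gives $\psi'=-\frac{6\alpha}p\theta\varphi^{p-3}$. Using $u^2=\theta\varphi^2$, we obtain
$$
G'=\theta^2\varphi\psi\cdot uu'-\frac12\theta^4\varphi^2\psi^2-\frac\alpha p\,\theta^4\varphi^p .
$$
Since $u^p=\theta^{1+3\alpha}\varphi^p$, this can be written as
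$$
\frac12(uu')^2-\frac1pu^p=G'-\frac{1-\alpha}p\,\varphi^p\theta+\frac12\big(uu'-\theta^2\varphi\psi\big)^2+\frac1p\,\varphi^p\theta\,b(\theta^3).
$$
Integrate over compact intervals increasing to $J$. Monotone convergence applies to the last three terms, and $\int_J\varphi^p\theta\,dx=\int\Phi^p$ by substitution. So (4) follows once we know that $G\to0$ at both ends of $J$.

By Cauchy–Schwarz, and because $\Phi'$ is decreasing on $(-L,L)$,
$$
u(x)^6=\Big(3\int_{-\infty}^xu\cdot uu'\Big)^2\le9s(x)\int_{-\infty}^x(uu')^2,
\qquad
s(x)\psi(x)\le\int_{-L}^{T(x)}\Phi^2\Phi'=\frac{\varphi(x)^3}3 .
$$
Near the left end of $J$ we have $\psi\ge0$, and so $0\le G(x)\le\frac12\int_{-\infty}^x(uu')^2$. This tends to $0$ as $x\downarrow\inf J$. The right end follows by reflection. ∎

### Conclusion

For $u=\Phi$ we have $T(x)=x$, and the last two terms of (4) vanish. Thus $H(\Phi)=-\frac{1-\alpha}p\int\Phi^p$, which is the stated value. For any other $u\ge0$ of mass $m$ these two terms are nonnegative, so $H(u)\ge H(\Phi)$.

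If equality holds, then $\theta\,b(\theta^3)=0$ on $J$. The continuous function $\theta$ then takes only the values $0$ and $1$. Since $J$ is an interval and $T$ is not constant, $\theta\equiv1$. Hence $T(x)=x-a$ for some $a$, and (3) gives $u=\Phi(\cdot-a)$.

For signed or complex $u\in X$ we have $|u|\in X$ and $|(|u|^2)'|\le|(u^2)'|$. Therefore $H(u)\ge H(|u|)\ge H(\Phi)$, and equality forces $|u|=\Phi(\cdot-a)$. On $(a-L,a+L)$ write $u^2=|u|^2z$ with $|z|=1$. Then
$$
|(u^2)'|^2=|(|u|^2)'|^2+|u|^4|z'|^2,
$$
so equality also forces $z$ to be constant. Its continuous square root $u/|u|$ is then a constant $\omega$. Conversely, $H$ and $M$ are invariant under translations and constant phases.

For $p=4$, equation (2) is $\Phi''=-\Phi/2$. Hence $\Phi=\sqrt{2c}\cos(x/\sqrt2)$ on $|x|\le\pi/\sqrt2$. This gives $m=\sqrt2\,\pi c$ and $H(\Phi)=-\frac16\int\Phi^4=-m^2/(4\sqrt2\,\pi)$. Theorem 1 is proved. ∎

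**Where $G$ comes from.** This remark is only motivation. Taking $s$ as the variable and $w=u^3$ as the unknown turns the energy into
$$
\int_0^m\Big(\frac1{18}w_s^2-\frac1pw^{2\alpha}\Big)ds,\qquad w(0)=w(m)=0.
$$
The mass constraint has become the length of the interval. The potential term is strictly convex in $w^2$ precisely when $0<\alpha<1$. If $w_*$ corresponds to $\Phi$, then $G=\frac1{18}w^2(w_*)_s/w_*$ is the usual Picone expression.

## 4. A by-product: quantitative stability

Concentration compactness also yields convergence of minimizing sequences, which underlies the conditional orbital stability noted in [GHM]. The identity gives this with a rate. This section is not needed for Theorem 1.

**Theorem 2.** *Let $2<p<8$ and $m>0$. There is $C=C(p,m)$ with the following property. If $u\in X$, $M(u)=m$ and $\int_{-\infty}^a|u|^2=m/2$, then*
$$
\big\||u|^2-\Phi^2(\cdot-a)\big\|_{L^1}^2\le C\,\big(H(u)-H(\Phi)\big).
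$$
*The exponent $2$ on the norm cannot be lowered.*

*Proof.* Since $H(|u|)\le H(u)$, we may assume $u\ge0$. We may also assume $a=0$, so that $T(0)=0$. Put $\delta=H(u)-H(\Phi)$. Extend $T$ continuously by $\pm L$ outside $J$, so that $\varphi=0$ there. Constants below depend only on $p$ and $m$.

*Step 1: the function $r=u^2-\varphi^2$ satisfies $\sup|r|\le C\sqrt\delta$.*

On $J$ let $f=u^3/\varphi^3=\theta^{3/2}$. Differentiation gives
$$
\varphi^2f'=3\sqrt\theta\,(uu'-\theta^2\varphi\psi).
$$
Since $\int_J\theta=2L$, Cauchy–Schwarz and (4) give
$$
\int_J\varphi^2|f'|\le6\sqrt{L\delta}. \tag{5}
$$

The quotient $b(t^2)/(t-1)^2$ extends to a positive continuous function on $[0,\infty]$, with value $2\alpha(1-\alpha)$ at $1$ and $\alpha$ at $\infty$. Hence $b(\theta^3)\ge\kappa(f-1)^2$ for some $\kappa=\kappa(p)>0$.

On $J_0=\{|T|\le L/2\}$ we have $\varphi\ge h/2$ by concavity, and $\int_{J_0}\theta=L$. The last term of (4) is at most $\delta$, so some $x_0\in J_0$ satisfies $|f(x_0)-1|\le C\sqrt\delta$.

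Let $x\in J$. Since $T$ is monotone and $\Phi$ is concave on $(-L,L)$, between $x$ and $x_0$ we have
$$
\varphi\ge\min\{\varphi(x),\varphi(x_0)\}\ge\varphi(x)/2.
$$
Using $|\theta-1|\le|f-1|$ and (5), we get
$$
|r(x)|\le\varphi(x)^2|f(x)-1|\le h^2|f(x_0)-1|+4\int_J\varphi^2|f'|\le C\sqrt\delta .
$$
Outside $J$ we have $r=0$.

*Step 2: replacing $\varphi$ by $\Phi$.*

For $0\le x\le L$ put
$$
d(x)=\int_0^x(u^2-\Phi^2)=\int_x^{T(x)}\Phi^2,\qquad e(x)=\Phi(T(x))^2-\Phi(x)^2 .
$$
Both $x$ and $T(x)$ lie in $[0,L]$, where $\Phi$ is strictly decreasing. So $d$ and $e$ have opposite signs and vanish together. Since $d'=e+r$, it follows that $|d|'\le-|e|+|r|$ almost everywhere. Integration gives
$$
|d(L)|+\int_0^L|e|\le\int_0^L|r|.
$$
Now $|d(L)|=\int_L^\infty u^2$, and therefore
$$
\int_0^\infty|u^2-\Phi^2|\le|d(L)|+\int_0^L\big(|e|+|r|\big)\le2\int_0^L|r|\le C\sqrt\delta .
$$
The negative half-line follows by reflection.

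*Optimality.* Take $u_\lambda=\sqrt\lambda\,\Phi(\lambda\,\cdot)$, which has mass $m$. The function $\lambda\mapsto H(u_\lambda)$ is smooth and minimal at $\lambda=1$, so $\delta=O((\lambda-1)^2)$. On the other hand,
$$
\|u_\lambda^2-\Phi^2\|_{L^1}\ge\Big|\int_0^{L/2}(u_\lambda^2-\Phi^2)\Big|=\Big|\int_{L/2}^{\lambda L/2}\Phi^2\Big|,
$$
and the right side is comparable to $|\lambda-1|$ near $\lambda=1$. ∎
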